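\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,hyperref}
\numberwithin{equation}{section}

\newtheorem{Def}{Definition}[section]
\newtheorem{Thm}[Def]{Theorem}
\newtheorem{Prp}[Def]{Proposition}
\newtheorem{Lem}[Def]{Lemma}

\newcommand{\E}{\mathcal{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\sI}{\mathscr{I}}
\newcommand{\sJ}{\mathscr{J}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\tw}{\tilde w}
\newcommand{\dvol}{d\mathrm{vol}}
\newcommand{\Wout}{W^{\mathrm{out}}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dv}{div}

\title{Causal Compatibility without Huygens' Principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In the Events, Trees, Histories (ETH) approach to Quantum Theory, one point is
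later than another if the algebra of its future is strictly smaller and has a
large relative commutant. Paganini conjectured that, in the presence of massless
modes, this order is compatible with the causal order of a curved background. From
the conjecture he deduced that no events occur on closed causal curves. We prove
the conjecture, including strictness and the relative commutant, for theories with
a massless scalar mode on asymptotically flat spacetimes of dimension at least
three. We need no symmetry, no Huygens' principle and no decay of waves in the
interior. The states only have to satisfy a bound on initial data. In the absence
of horizons we then determine the ETH order exactly. It agrees with the causal
order if and only if every null geodesic is achronal. Finally, we make the theorem
on closed causal curves unconditional and extend it to recurrent causal curves.
\end{abstract}

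\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

General Relativity admits spacetimes in which a signal comes back to the point
from which it was sent. What Quantum Theory (QT) makes of such time machines has
long been debated. Deutsch \cite{Deutsch} kept them and imposed a consistency
condition on the state, while Hawking \cite{Hawking} argued that quantum effects
prevent them from forming. Paganini \cite{Paganini} gave a third answer within
Fr\"ohlich's Events, Trees, Histories (ETH) approach \cite{Froehlich}: all points
of a closed causal curve carry the same algebra and the same state, so that nothing
happens along the curve.

This result is conditional on the Causal Compatibility Conjecture of
\cite{Paganini}. Let $\E_x$ be the von Neumann algebra of the future of a point
$x$. The conjecture concerns theories with massless modes on well behaved curved
spacetimes, and it can be read in two ways. Its displayed statement is that
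$J^+(x)\subset J^+(y)$ implies $\E_x\subset\E_y$. This is immediate once $\E_x$ is
built from local observables. The discussion around it asks for much more, namely
that Fr\"ohlich's Principle of Diminishing Potentialities (PDP) extend to curved
spacetimes: the inclusion should be strict, with an infinite dimensional
non-commutative relative commutant. We call this the \emph{strong form}. Without
it, the absence of events would not distinguish closed causal curves from any other
curve. The obstacle identified in \cite{Paganini} is backscattering. Radiation
emitted between $y$ and $x$ generally leaves a tail in the future of $x$.

In four dimensional Minkowski space the PDP follows from Buchholz's collision
theory \cite{Buchholz,BR}, which rests on Huygens' principle. Fr\"ohlich
\cite{Froehlich} expects it to survive curvature and to fail in odd dimensions.
Sia derived it for thermal large $N$ algebras \cite{Sia1} and used it for a chiral
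current on a Killing horizon \cite{Sia2}. Closest to our setting is the work of
Dappiaggi, Morinelli, Morsella and Ranallo \cite{DMMR}. They identify the algebras
of future cones with algebras of half strips of null infinity, for the conformally
coupled free field in a distinguished state. Their spacetimes are conformal to
Minkowski space, their argument uses Huygens' principle, and general asymptotically
flat spacetimes are left open.

In the present paper we prove the strong form on asymptotically flat spacetimes
(Theorem~\ref{thm:main}). The metric may be time dependent and radiating, and the
interior may contain black holes and interacting matter. The theorem covers the
Kerr exterior, and it covers odd dimensions as well. The idea is to give up sources
of compact support. We smear the field with a source which follows an outgoing
light ray all the way to infinity and cancels its backscattering. The resulting
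operator is a strong limit of observables in the future of $y$, and it commutes
with the future of $x$. We then show that the converse of the conjecture is false
in general, and we find what replaces it (Theorem~\ref{thm:order}).

Several of the ideas we use are due to others. That outgoing fields populate the
relative commutant is Buchholz's insight \cite{Buchholz}. We construct them by
Cook's method \cite{Cook}, and they are quantum versions of Friedlander's radiation
fields \cite{Friedlander}. The construction runs from null infinity into the bulk,
opposite to the embedding of \cite{DMP}. Our energy estimate belongs to the family
of weighted estimates from infinity developed by Lindblad and Schlue \cite{LS} and
by Hintz and Vasy \cite{HV}; we prove the version we need. Engelhardt and Horowitz
\cite{EH} observed, in asymptotically anti-de Sitter spacetimes, that spacelike
separated points can have light cone cuts which do not cross. This is the geometric
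effect behind Theorem~\ref{thm:order}(iii).

\subsubsection*{Overview of the paper}
Section~\ref{sec:background} recalls what we need from causality theory and from
the ETH approach. Section~\ref{sec:setup} fixes the semi-classical set-up and
states the main theorem. In Section~\ref{sec:out} we construct the outgoing fields.
In Section~\ref{sec:proof} we prove the main theorem and determine the ETH order.
Closed causal curves are treated in Section~\ref{sec:ccc}.

\section{Background}\label{sec:background}

\subsection{Causal Structure in General Relativity}
A spacetime $(M,g)$ is a smooth, connected, time oriented Lorentzian manifold of
signature $(-,+,\dots,+)$ and dimension $n+1\geq3$. We write $I^\pm$ and $J^\pm$
for chronological and causal futures and pasts. Causal curves are future directed
unless stated otherwise. We use the following standard facts \cite{HE,Minguzzi}.

The sets $I^\pm(x)$ are open, and $J^+(I^+(x))=I^+(J^+(x))=I^+(x)$. If a causal
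curve from $y$ to $x$ is not a reparametrized null geodesic, then $x\in I^+(y)$.
Locally uniform limits of causal curves are causal. A spacetime with a time
function and relatively compact causal diamonds is globally hyperbolic. In a
globally hyperbolic spacetime the causal relation is closed, short null geodesic
segments are achronal, and the causal future of a compact set meets each Cauchy
surface in a compact set. A Cauchy temporal function is a smooth function with past
directed timelike gradient whose level sets are Cauchy surfaces.

On a globally hyperbolic spacetime, $P=\Box_g-V$ with $V$ smooth and real has
unique retarded and advanced inverses $E^\pm$ on test functions, with
$\supp E^\pm f\subset J^\pm(\supp f)$. They are adjoint to each other \cite{BGP}.
We put $E(f,f')=\int f\,(E^+-E^-)f'\,\dvol$.

\subsection{``Events Trees Histories'' Approach to Quantum Theory}
We follow \cite{Froehlich,Paganini}. Each point $x$ carries a von Neumann algebra
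$\E_x$ of potentialities, and all these algebras act on one Hilbert space
$\mathcal H$.

\begin{Def}\label{def:order}
We write $x\succ y$ if $\E_x\subsetneq\E_y$ and the relative commutant
$\E_x'\cap\E_y$ is infinite dimensional and non-commutative.
\end{Def}

Let $\omega_x$ be the state at $x$. An event at $x$ is a partition of unity by
projections $\pi_\xi\in\E_x$ which generate the center of the centralizer of
$\omega_x$ on $\E_x$, at least two of which have positive probability. When the
outcome $\xi$ occurs, the state collapses to
$\omega_x(\pi_\xi\,\cdot\,\pi_\xi)/\omega_x(\pi_\xi)$. The history operator $H_x$
is the product of the outcomes at all points $y$ with $x\succ y$, later factors
standing to the left. Outcomes at unordered points commute by an axiom of the
approach. As in \cite[Section~4]{Paganini}, we start from a global state $\omega$,
take these countable products to be well defined, and set
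\begin{equation}\label{eq:state}
\omega_x(X)=\omega(H_x^*XH_x)/\omega(H_x^*H_x),\qquad X\in\E_x .
\end{equation}
Only Definition~\ref{def:order} is needed before Section~\ref{sec:ccc}.

\section{The Semi-Classical Set-Up}\label{sec:setup}

\subsection{Far zones}
Our geometric assumptions concern a region outside one outgoing light cone. In
retarded coordinates $(u,r,\theta)$, $\theta\in S^{n-1}$, the Minkowski metric is
$\eta=-du^2-2\,du\,dr+r^2d\theta^2$. We set
\[
t=u+r,\qquad w=-u,\qquad v=t+r,\qquad \rho=(w/r)^{7/8}.
\]
Tensors are expressed in the frames $\partial_u,\partial_r,r^{-1}e_A$, where the
$e_A$ are orthonormal frames from a fixed finite atlas of the unit sphere. A
function is $O_1(\varepsilon)$ if it and its derivatives along $w\partial_u$,
$r\partial_r$ and $e_A$ are $O(\varepsilon)$.

\begin{Def}\label{def:zone}
A \emph{far zone} is an open set $\X\subset M$ with coordinates $(u,r,\theta)$
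ranging over $\{w>1,\ t>T_0\}$, where $T_0\geq1$ and $t$ increases to the future,
such that the following hold for some $0<\delta<1/8$.
\begin{itemize}
\item[(Z1)] The components of $k=g-\eta$ are $O_1(r^{-\delta}\rho)$, and
$k(\partial_r,\partial_r)=O_1(r^{-\delta}\rho^2)$.
\item[(Z2)] For each compact $K\subset M$, $t$ is bounded above on $J^-(K)\cap\X$.
\end{itemize}
We call $M$ \emph{asymptotically flat} if it is globally hyperbolic and comes with
a non-empty family of far zones, for each of which $t$ extends to a Cauchy temporal
function on $M$. In that case (Z2) is automatic.
\end{Def}

In a far zone $1<w<r<v<2r$ and $t<r$. Towards spatial infinity, (Z1) only asks for
decay like $r^{-\delta}$. A Bondi--Sachs metric has $k(\partial_r,\partial_r)=0$,
so it satisfies (Z1) if the other components are $O_1(1/r)$. For the Kerr exterior,
use outgoing Kerr coordinates with the tortoise coordinate as $r$. Then
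$k(\partial_r,\partial_r)=0$, the other components are $O_1(r^{-1}\log r)$, and $t$
is Boyer--Lindquist time. Adding constants to $u$ gives a family of far zones which
reaches all retarded times.

From now on $T_1>T_0$ is a fixed number, large in terms of the constants in (Z1).
We define
\[
\tw=w\exp(t^{-\delta/2}),\qquad \D=\{t>T_1,\ \tw>2\}\subset\X,\qquad
\sI=(-\infty,-2)\times S^{n-1}.
\]
The set $\sI$, with coordinates $(u,\theta)$, is the part of future null infinity
which bounds $\D$.

\begin{Lem}\label{lem:curves}
A causal curve in $\X\cap\{t\geq T_1\}$ can be parametrized by $t$. Then $\dot u$,
$\dot r$ and $r|\dot\theta|$ are uniformly bounded, and $\varsigma=-\log\tw$
satisfies
\begin{equation}\label{eq:monotone}
\dot\varsigma\ \geq\ \frac{\dot u^2+r^2|\dot\theta|^2}{4w}
+\frac{\delta}{4}\,t^{-1-\delta/2}.
\end{equation}
\end{Lem}

\begin{proof}
The first two claims hold because $k=O(t^{-\delta})$. For the tangent $\dot\gamma$
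we have $\dot r=1-\dot u$, hence
$\eta(\dot\gamma,\dot\gamma)=-2\dot u+\dot u^2+r^2|\dot\theta|^2$. By (Z1),
\begin{equation}\label{eq:kbound}
|k(\dot\gamma,\dot\gamma)|\leq
Cr^{-\delta}\big(\rho^2+\rho|\dot u|+\rho r|\dot\theta|\big)
\leq C'r^{-\delta}\rho^2+\tfrac12\big(\dot u^2+r^2|\dot\theta|^2\big).
\end{equation}
Causality therefore gives
$\dot u\geq\frac14(\dot u^2+r^2|\dot\theta|^2)-C'r^{-\delta}\rho^2$. Now use
$\dot\varsigma=\dot u/w+\frac\delta2t^{-1-\delta/2}$ and
$r^{-\delta}\rho^2/w\leq t^{-1-\delta}$.
\end{proof}

Consequently, for any $T>T_1$, the past directed causal curves which start in a
compact subset of $\D\cap\{t\geq T\}$ stay in a compact subset of $\D$ until they
reach $t=T$. So $\D$ is globally hyperbolic as a spacetime in its own right. Below,
$E^\pm$ and $E$ refer to $\D$. For $h\in C_c^\infty(\D)$, the support of $E^-h$
meets $\{t\geq T\}$ in a compact set.

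For $U\subset\sI$ let $U_T=\{(u,\theta)\in U,\ t>T\}$. A point $x\in M$ determines
two subsets of $\sI$.
\begin{itemize}
\item $\sI_x$ consists of the points with a neighbourhood $U$ such that
$U_T\subset I^+(x)$ for some $T$.
\item $\sJ_x$ consists of the limits of $(u,\theta)(q_i)$ along sequences
$q_i\in I^+(x)\cap\D$ with $t(q_i)\to\infty$.
\end{itemize}
The first set is open, the second is closed in $\sI$, and $\sI_x\subset\sJ_x$. We
call $x$ \emph{visible} if $\sI_x\neq\emptyset$. When there are several far zones,
one of them suffices. For example, every point of the Kerr exterior is visible, as
one sees by following the outgoing principal null geodesics.

We call $x$ \emph{regular} if $J^+(x)\cap\{t=T,\ \tw\geq2\}$ is compact for all
large $T$. In an asymptotically flat spacetime every point is regular. Indeed,
$J^+(x)$ meets the Cauchy surface $t=T$ in a compact set. Since the induced metric
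is uniformly equivalent to the Euclidean one in the far zone, a sequence on that
surface with $r\to\infty$ has no convergent subsequence.

\subsection{The quantum theory}
We consider an isotone net of von Neumann algebras $\A(O)$ on $\mathcal H$, indexed
by the relatively compact open subsets of $M$. The algebra $\E_x$ is generated by
the $\A(O)$ with $\overline O\subset I^+(x)$. We make three assumptions. The last
two are made for each far zone that we use.

\begin{itemize}
\item[(Q1)] \emph{Locality.} $\A(O_1)$ and $\A(O_2)$ commute if $\overline O_2$ is
disjoint from $J^+(\overline O_1)\cup J^-(\overline O_1)$.
\item[(Q2)] \emph{A massless mode.} Let $P=\Box_g-V$ on $\D$, with $V=O(r^{-2})$.
For real $f\in C_c^\infty(\D)$ there are self-adjoint operators $\Phi(f)$ such that
$W(f)=e^{i\Phi(f)}$ lies in $\A(O)$ whenever $\supp f\subset O$, and
\[
W(f)W(f')=e^{-iE(f,f')/2}\,W(f+f'),\qquad W(Pf)=1 .
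\]
\item[(Q3)] \emph{Tempered initial data.} With $\partial\phi$ denoting the frame
derivatives, put
\[
\|\phi\|_T^2=\int_{\{t=T\}}\big(r^2|\partial\phi|^2+\phi^2\big)\,
r^{n-1}dr\,d\theta .
\]
Call $\Omega\in\mathcal H$ \emph{tempered} if there are $T>T_1$ and $C$ such that
$\|\Phi(h)\Omega\|\leq C\|E^-h\|_T$ for all real
$h\in C_c^\infty(\D\cap\{t>T\})$. The tempered vectors are dense in $\mathcal H$.
\end{itemize}

The canonical relations are imposed only on $\D$, in the spirit of Kay's F-locality
\cite{Kay}. Elsewhere the theory may be interacting and $M$ may contain closed
causal curves. Assumption (Q3) bounds the two-point function of the field and its
momentum on one slice by the conformal energy. It prescribes no behaviour at null
infinity, and the state need not be quasi-free. For Theorem~\ref{thm:order} alone
we also need the following property, on a globally hyperbolic $M$.

\begin{itemize}
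\item[(Q4)] \emph{Time slice.} If $\Sigma$ is a smooth spacelike Cauchy surface to
the future of $\overline O$ and $J^+(\overline O)\cap\Sigma\subset O'$, then
$\A(O)\subset\A(O')$.
\end{itemize}

Let us check that these assumptions hold in familiar cases. Take the free field on
an asymptotically flat spacetime, with $V=O(r^{-2})$ in the far zones, in the GNS
representation of a regular state. By Lemma~\ref{lem:curves}, $\D$ is causally
convex in $M$. So (Q1), (Q2) and (Q4) are the usual properties of the Weyl net
\cite{Dimock,BGP}. If the cyclic vector $\Omega$ is tempered, so is each
$W(f)\Omega$. This is because conjugation by $W(f)$ shifts $\Phi(h)$ by the
symplectic product of the Cauchy data of $E^-h$ with fixed, compactly supported
data. Thus (Q3) holds whenever $\Omega$ is tempered.

This is the case for every state whose covariance is bounded on Cauchy data
$(\phi_0,\phi_1)\in H^1\times L^2$. Such states always exist, for instance the
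quasi-free state defined on a slice by $(1-\Delta)^{1/2}$. It is also the case for
ground and thermal states if $M$ is static with Killing time $t$, $n\geq3$ and
$V\geq0$. To see this, write the equation as $\partial_t^2\phi+A\phi=0$, with $A$
the Friedrichs extension. At temperature $\vartheta\geq0$ the covariance is
\[
\tfrac12\langle\phi_0,A^{1/2}c\,\phi_0\rangle
+\tfrac12\langle\phi_1,A^{-1/2}c\,\phi_1\rangle,
\qquad c=\coth\big(A^{1/2}/2\vartheta\big).
\]
It is at most a constant times
$\|\phi_0\|^2+\|A^{1/2}\phi_0\|^2+\|\phi_1\|^2+\|A^{-1/2}\phi_1\|^2$. For data in
the far zone, Hardy's inequality gives $\|A^{-1/2}\phi_1\|\leq C\|r\phi_1\|$. In
particular, the Boulware and Hartle--Hawking states on the Schwarzschild exterior
are covered.

\subsection{Causal compatibility}
We can now state the main result.

\begin{Thm}[Causal Compatibility]\label{thm:main}
Let $M$ be a spacetime with a far zone, and assume {\rm(Q1)--(Q3)}. Let $y$ be
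visible and let $x\in J^+(y)\setminus\{y\}$ be regular. Then
\[
\E_x\subsetneq\E_y,\qquad
\E_x'\cap\E_y\ \text{ is infinite dimensional and non-commutative.}
\]
In particular, if $M$ is asymptotically flat, then $x\succ y$ whenever $y$ is
visible and $J^+(x)\subsetneq J^+(y)$.
\end{Thm}

Some hypotheses of this kind are necessary. In Minkowski theories with a mass gap,
all future cones generate the same algebra \cite{SW}. The same is true for a
massless field on the Einstein static universe, by (Q4), because there every
$I^+(x)$ contains a Cauchy surface. The parity of the dimension, on the other hand,
plays no role.

\section{Outgoing Fields without Huygens' Principle}\label{sec:out}

We first remove the radial fall-off from the equation. Let $\nu=(n-1)/2$, let $\mu$
be the ratio of the volume forms of $g$ and $\eta$, and put $G=\mu g^{-1}$. Expand
the inverse metric and use $\eta^{-1}du=-\partial_r$. Then (Z1) gives, in
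$\{t\geq T_1\}$,
\begin{equation}\label{eq:G}
G-\eta^{-1}=O_1(r^{-\delta}\rho),\qquad G(du,du)=O_1(r^{-\delta}\rho^2).
\end{equation}
If $\dv_0$ is the divergence for the measure $du\,dr\,d\theta$, then
\begin{equation}\label{eq:conj}
\begin{aligned}
\mu\,r^\nu P(r^{-\nu}\Psi)&=\dv_0(G\,d\Psi)-Q\Psi,\\
Q&=\mu V+r^{-\nu}\dv_0(G\,dr^\nu)=O\big(r^{-1-\delta}\rho/w+r^{-2}\big).
\end{aligned}
\end{equation}
The next lemma carries information from null infinity back to the initial slice.

\begin{Lem}\label{lem:energy}
For each $T>T_1$ there is $C_T$ such that, for all real $h\in C_c^\infty(\D)$ and
$\phi=E^-h$,
\[
\|\phi\|_T^2+\int_{\{t>T\}}w^{-3/2}r^{1/2}\phi^2\,\dvol\ \leq\ C_T\|h\|_*^2,
\qquad \|h\|_*^2:=\int w^{1/2}r^{5/2}h^2\,\dvol .
\]
\end{Lem}

\begin{proof}
\emph{Step 1: logarithmic coordinates.} Put $\Psi=r^\nu\phi$, $\alpha=-\log w$,
$\beta=\log v$ and $\tau=\alpha+\beta$. In this proof, divergences and bulk
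integrals refer to $d\alpha\,d\beta\,d\theta=2(wv)^{-1}du\,dr\,d\theta$. With
$\G=\frac{wv}4G$, equation \eqref{eq:conj} becomes
\[
\dv(\G\,d\Psi)=S+q\Psi,\qquad S=\tfrac{wv}{4}\mu r^\nu h,\qquad
q=\tfrac{wv}4Q=O(\rho).
\]
In particular $q^2\leq Cw/v=Ce^{-\tau}$. We have
$\partial_u=w^{-1}\partial_\alpha+v^{-1}\partial_\beta$ and
$\partial_r=2v^{-1}\partial_\beta$. For $g=\eta$ the tensor $\G$ is therefore
\[
\G_0(d\Psi,d\Psi)=-\Psi_\alpha\Psi_\beta+m|\nabla\Psi|^2,\qquad
m=\frac{wv}{4r^2}=\frac{e^\tau}{(1+e^\tau)^2},
\]
where $\nabla$ is the gradient on the unit sphere. Note that $dm/d\tau\geq-m$. Set
\[
|D\Psi|^2=\Psi_\alpha^2+\Psi_\beta^2+m|\nabla\Psi|^2,\qquad
Y=\tfrac12\partial_\alpha+\partial_\beta
=\tfrac w2\partial_u+\big(\tfrac v2-\tfrac w4\big)\partial_r .
\]
The derivatives $\partial_u\Psi$, $\partial_r\Psi$ and $r^{-1}\nabla\Psi$ are
bounded by $C|D\Psi|$ times $w^{-1}$, $r^{-1}$ and $(wr)^{-1/2}$, respectively. By
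\eqref{eq:G} and $\rho^2\leq w/r$,
\begin{equation}\label{eq:small}
|(\G-\G_0)(d\Psi,d\Psi)|
\leq Cr^{-\delta}\Big(\rho^2\frac rw+\rho\sqrt{\frac rw}+\rho\Big)|D\Psi|^2
\leq Cr^{-\delta}|D\Psi|^2 .
\end{equation}
The same bound holds for the Lie derivative $\mathcal L_Y(\G-\G_0)$, because $Y$ is
a bounded combination of $w\partial_u$ and $r\partial_r$. Moreover $Y$ is future
directed and timelike, since $\eta(Y,Y)=-wv/2$ and $k(Y,Y)=O(r^{-\delta}wv)$.

\emph{Step 2: the multiplier identity.} For a covector $\xi$ let
\[
\T(\xi)=-\G(d\Psi,\xi)\,Y\Psi+\tfrac12\,\xi(Y)\,\G(d\Psi,d\Psi).
\]
We use the weight $B=w^{-1/2}v^{3/2}\exp(-\lambda e^{-\tau})$, with $\lambda>0$ to
be chosen. It satisfies
$dB=B(\frac12d\alpha+\frac32d\beta+\lambda e^{-\tau}d\tau)$. Integrate the
divergence of the vector field $\xi\mapsto B\,\T(\xi)$ over $\{t>T\}$. Since $\Psi$
has compact support in $\D\cap\{t\geq T\}$, we obtain
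\begin{equation}\label{eq:identity}
\int_{t=T}B\,\T(dt)\,d\sigma
+\int_{t>T}\Big(\T(dB)+\tfrac12B\,(\mathcal L_Y\G)(d\Psi,d\Psi)\Big)
=\int_{t>T}B\,(S+q\Psi)\,Y\Psi ,
\end{equation}
where $d\sigma=2(wv)^{-1}dr\,d\theta$. For $\G_0$ one computes
\[
\T_0(d\alpha)=\tfrac12\Psi_\beta^2+\tfrac14m|\nabla\Psi|^2,\qquad
\T_0(d\beta)=\tfrac14\Psi_\alpha^2+\tfrac12m|\nabla\Psi|^2,\qquad
Ym\geq-\tfrac32m .
\]
Hence $\T_0(d\tau)\geq\frac14|D\Psi|^2$ and
\[
\tfrac12\T_0(d\alpha)+\tfrac32\T_0(d\beta)+\tfrac12(Ym)|\nabla\Psi|^2
\geq\tfrac14\Psi_\beta^2+\tfrac38\Psi_\alpha^2+\tfrac18m|\nabla\Psi|^2 .
\]
By \eqref{eq:small}, for $T_1$ large independently of $\lambda$, the bulk integrand
on the left of \eqref{eq:identity} is at least
$B\big(\frac1{16}+\frac\lambda8e^{-\tau}\big)|D\Psi|^2$.

\emph{Step 3: the undifferentiated term.} We have $YB\geq\frac74B$ and
$Yt=\frac w4+\frac v2$. Integrate $\dv(B\Psi^2Y)$ and use
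$2|\Psi\,Y\Psi|\leq\frac34\Psi^2+\frac53|D\Psi|^2$. This gives
\begin{equation}\label{eq:hardy}
\int_{t=T}B\Psi^2\,Yt\,d\sigma+\int_{t>T}B\Psi^2\leq2\int_{t>T}B|D\Psi|^2 .
\end{equation}
On the right of \eqref{eq:identity} we estimate
\[
|(S+q\Psi)Y\Psi|\leq\tfrac1{64}|D\Psi|^2+C_0S^2+\tfrac1{128}\Psi^2
+C_0e^{-\tau}|D\Psi|^2,
\]
with $C_0$ independent of $\lambda$. Choosing $\lambda=8C_0$ and using
\eqref{eq:hardy}, we find
\begin{equation}\label{eq:final}
\int_{t=T}B\,\T(dt)\,d\sigma+\tfrac1{32}\int_{t>T}B|D\Psi|^2
\leq C_0\int_{t>T}BS^2\leq C\|h\|_*^2 .
\end{equation}

\emph{Step 4: the flux.} Up to a positive factor, $\T(dt)$ is the energy-momentum
tensor of $\Psi$ evaluated on the future timelike vectors $Y$ and $-g^{-1}dt$. It is
therefore positive definite in $d\Psi$. On the slice $t=T$ we have
$r^{-1}dt\to\frac12d\tau$ and $\G\to\G_0$ as $r\to\infty$. So
$\T(dt)\geq c_T\,r|D\Psi|^2$ on $\{t=T,\ \tw\geq2\}$. On this slice $w$, $v$, $B$
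and $Yt$ are all comparable to $r$, and $|D\Psi|$ is comparable to
$r|\partial\Psi|$. The boundary terms in \eqref{eq:hardy} and \eqref{eq:final} thus
control $\int(r^2|\partial\Psi|^2+\Psi^2)\,dr\,d\theta$, and hence $\|\phi\|_T^2$.
The bulk term $\int B\Psi^2$ is comparable to the second term of the claim.
\end{proof}

Fix a smooth function $\zeta$ with $\zeta=0$ on $(-\infty,0]$ and $\zeta=1$ on
$[1,\infty)$, and put $\zeta_j=\zeta(t-j)$. For real $F\in C_c^\infty(\sI)$ and
large integers $j$ define
\[
\psi=r^{-\nu}F(u,\theta),\qquad f_j=[P,\zeta_j]\psi .
\]
The test function $f_j$ is supported where $(u,\theta)\in\supp F$ and
$j\leq t\leq j+1$.

\begin{Prp}\label{prp:out}
Assume {\rm(Q2)} and {\rm(Q3)}. Then $W(f_j)$ converges strongly to a unitary
$\Wout(F)$, and
\begin{equation}\label{eq:weyl}
\begin{aligned}
\Wout(F_1)\Wout(F_2)&=e^{-i\sigma(F_1,F_2)/2}\,\Wout(F_1+F_2),\\
\sigma(F_1,F_2)&=\int_{\sI}(F_1\partial_uF_2-F_2\partial_uF_1)\,du\,d\theta .
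\end{aligned}
\end{equation}
\end{Prp}

\begin{proof}
On $\supp\psi$ the function $w$ is bounded, and
$\dv_0(\eta^{-1}dF)=r^{-2}\Delta_{S^{n-1}}F$. Consider the remaining terms in
\eqref{eq:conj}. By \eqref{eq:G}, those containing $G(du,du)$ are
$O(r^{-7/4-\delta})$. All others are $O(r^{-15/8-\delta}+r^{-2})$. Hence
$P\psi=O(r^{-\nu-7/4-\delta})$. We have
\begin{equation}\label{eq:cook}
f_j-f_l=P\big((\zeta_j-\zeta_l)\psi\big)-h_{jl},\qquad
h_{jl}=(\zeta_j-\zeta_l)P\psi ,
\end{equation}
and
\[
\|h_{jl}\|_*^2\leq C\int_{\min(j,l)}^\infty r^{-1-2\delta}\,dr\longrightarrow0
\qquad(j,l\to\infty).
\]
For $j,l>T$ the function $(\zeta_j-\zeta_l)\psi$ vanishes near $t=T$. So
Lemma~\ref{lem:energy} shows that $(f_j)$ is a Cauchy sequence for the seminorm
$\|E^-\cdot\|_T$, for every $T>T_1$. For $h,h'$ supported in $\{t>T\}$, Green's
formula expresses $E(h,h')$ as the symplectic product of the data of $E^-h$ and
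$E^-h'$ at $t=T$. Therefore
\begin{equation}\label{eq:Econt}
|E(h,h')|\leq C_T\|E^-h\|_T\,\|E^-h'\|_T .
\end{equation}
For a tempered unit vector $\Omega$, the Weyl relations now give
\[
\|(W(f_j)-W(f_l))\Omega\|\leq\tfrac12|E(f_l,f_j-f_l)|+\|\Phi(f_j-f_l)\Omega\|
\longrightarrow0 .
\]
By (Q3), $W(f_j)$ converges strongly. The same holds for $W(-f_j)=W(f_j)^*$, so the
limit is unitary.

It remains to compute $\lim E(f_j,f_j')$, where unprimed objects come from $F_1$
and primed ones from $F_2$. By \eqref{eq:Econt} we may replace $f_j'$ by
$f_{j+1}'$. On $\supp f_j$ both $E^+f_{j+1}'$ and $E^-f_{j-1}'$ vanish, and
$\zeta_{j-1}-\zeta_{j+1}=1$. So \eqref{eq:cook} yields
\[
E(f_j,f'_{j+1})=\int f_j\,\psi'\,\dvol-\int f_j\,E^-h'_{j-1,j+1}\,\dvol .
\]
Since $f_j=O(r^{-\nu})$, the $f_j$ are bounded in $L^2$. The last integral thus
tends to zero by the bulk estimate of Lemma~\ref{lem:energy}. An integration by
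parts turns the first integral into
\[
\int\zeta'(t-j)\;G\big(dt,\,F_2\,dF_1-F_1\,dF_2\big)\,du\,dr\,d\theta .
\]
This tends to $\sigma(F_1,F_2)$, because $G(dt,dF)=-\partial_uF+o(1)$. Passing to
the limit in the Weyl relations proves \eqref{eq:weyl}.
\end{proof}

By \eqref{eq:cook}, $\Wout(F)$ is in effect the Weyl operator of a source of
non-compact support, whose far part is $-P\psi$. This source cancels the
backscattering of $\psi$ and stays inside the support of $\psi$. That is all we
need to localize $\Wout(F)$.

\begin{Prp}\label{prp:criterion}
Assume {\rm(Q1)--(Q3)}, and let $x,y\in M$. If
$\supp F\subset\sI_y\setminus\sJ_x$, then $\Wout(F)\in\E_x'\cap\E_y$.
Consequently, if $\sI_y\not\subset\sJ_x$, then $\E_x'\cap\E_y$ is infinite
dimensional and non-commutative, and $\E_y\not\subset\E_x$.
\end{Prp}

\begin{proof}
By compactness there are a neighbourhood $U$ of $\supp F$ and a time $T$ with
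$U_T\subset I^+(y)\setminus I^+(x)$. Thus $W(f_j)\in\E_y$ for large $j$, and so
$\Wout(F)\in\E_y$. Let $O$ be relatively compact with $\overline O\subset I^+(x)$.
Then $J^+(\overline O)\subset I^+(x)$ misses $U_T$. By (Z2), $J^-(\overline O)$
misses $U_{T'}$ for some $T'\geq T$. By (Q1), $W(f_j)$ commutes with $\A(O)$ for
large $j$, and so does the limit. Hence $\Wout(F)\in\E_x'$.

If the open set $\sI_y\setminus\sJ_x$ is not empty, take $F\neq0$ supported in it.
Then $\sigma(F,\partial_uF)=-2\|\partial_uF\|_{L^2}^2\neq0$. For small $s$, the
unitaries $\Wout(s\,\partial_uF)$ are eigenvectors of conjugation by $\Wout(F)$
with distinct eigenvalues. They are therefore linearly independent, and for
$s\neq0$ they do not commute with $\Wout(F)$. If $\E_y\subset\E_x$, the algebra
$\E_x'\cap\E_y$ would be commutative, which it is not.
\end{proof}

\section{The Causal Order of the ETH Approach}\label{sec:proof}

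\subsection{Proof of causal compatibility}
It remains to show that a head start in the bulk is not lost on the way to
infinity.

\begin{Lem}\label{lem:push}
Let $K\subset\D$ be compact. Let $\gamma_i$ be causal curves in $\D$ from $K$ to
points $q_i$, with $t(q_i)\to\infty$ and $(u,\theta)(q_i)\to p\in\sI$.
\begin{itemize}
\item[(a)] If $K\subset I^+(y)$, then $p\in\sI_y$.
\item[(b)] If $K\subset J^+(y)$, then $\sI_y$ contains every point of $\sI$ with
the same $\theta$ as $p$ and larger $u$.
\end{itemize}
\end{Lem}

\begin{proof}
By Lemma~\ref{lem:curves}, $\tw$ stays in a fixed compact subinterval of
$(2,\infty)$ along the $\gamma_i$. In particular the total increase of $\varsigma$
is bounded uniformly in $i$. All constants below are independent of $i$.

Let $\gamma=(u,r,\theta)$ be one of the curves, parametrized by $t$. Let $R$ be a
rotation which moves points of the sphere by at most $\epsilon$, and let $e(t)$ be
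a small function with $\dot e\geq0$. We deform $\gamma$ to
$\tilde\gamma=(u+e,r,R\theta)$. Rotations and constant shifts of $u$ preserve
$\eta$ and $\partial_r$, and the derivatives of $k$ along them obey
\eqref{eq:kbound}. By \eqref{eq:monotone}, they therefore change
$g(\dot\gamma,\dot\gamma)$ by at most $C(\epsilon+|e|)\dot\varsigma$. The tangent
of $\tilde\gamma$ has the additional term $\dot e\,\partial_u$. Since $\partial_u$
is timelike and $\eta(\dot\gamma,\partial_u)=-1$, we get
\[
g(\dot{\tilde\gamma},\dot{\tilde\gamma})\leq C(\epsilon+|e|)\dot\varsigma-\dot e .
\]
So $\tilde\gamma$ is causal if $\dot e=C(\epsilon+|e|)\dot\varsigma$. By Gronwall's
inequality, a solution with $|e|\leq\epsilon$ at either end satisfies
$|e|\leq C'\epsilon$ throughout. For small $\epsilon$ the deformed curve stays in
$\D$.

(a) Prescribe any final value of $e$ in $[-\epsilon,\epsilon]$. For small
$\epsilon$ the deformed curve starts in $I^+(y)$. Hence $I^+(y)$ contains all
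points with $r=r(q_i)$ whose coordinates $(u,\theta)$ are within $\epsilon$ of
those of $q_i$. Next, the curves $u=u_0-r^{-1/2}$, $\theta=\theta_0$ are timelike
for bounded $w$ and large $r$. Indeed, their tangent
$\partial_r+\frac12r^{-3/2}\partial_u$ has squared norm
$-r^{-3/2}(1+o(1))+O(r^{-7/4})$. Beyond $r(q_i)$, the coordinate $u$ changes by at
most $r(q_i)^{-1/2}$ along them. Fix a large $i$. Then $I^+(y)$ contains all points
with $r>r(q_i)$ and with $(u,\theta)$ within $\epsilon/2$ of $p$.

(b) Take $R=1$ and the initial value $e=\epsilon$. The deformed curves start in the
shifted set $K+\epsilon\partial_u\subset I^+(y)$. Along a subsequence, their end
points converge to $p+s\partial_u$ with $0<s\leq C'\epsilon$. By (a), this point
lies in $\sI_y$. The claim follows because $\epsilon$ is arbitrarily small and
$\sI_y$ is stable under increasing $u$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
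Since $I^+(x)\subset I^+(y)$, we have $\E_x\subset\E_y$. By
Proposition~\ref{prp:criterion}, it suffices to show that
$\sI_y\not\subset\sJ_x$.

Fix a large $T$ with $x\notin\D\cap\{t\geq T\}$. Let $p\in\sJ_x$, and take causal
curves from $x$ to points $q_i$ as in the definition of $\sJ_x$. Traced backwards
from $q_i$, each curve stays in $\D$ until $t=T$. Call this last part $\gamma_i$.
By regularity and the monotonicity of $\tw$, the points $\gamma_i(T)$ lie in a
compact subset of $J^+(x)\cap\D$. Also, $w(p)$ is at most the maximum of $\tw$ on
$J^+(x)\cap\{t=T,\ \tw\geq2\}$. Thus $w$ is bounded on $\sJ_x$.

A subsequence of the $\gamma_i$ converges locally uniformly to a causal curve
$\gamma:[T,\infty)\to\D$ with $\gamma(T)\in J^+(x)$. By \eqref{eq:monotone} and the
Cauchy--Schwarz inequality, the angular variation of $\gamma_i$ after a time $T'$
satisfies
\begin{equation}\label{eq:angle}
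\int_{t\geq T'}|\dot\theta|\,dt\leq
\Big(\int_{T'}^\infty t^{-2}dt\Big)^{1/2}
\Big(\int r^2|\dot\theta|^2dt\Big)^{1/2}\leq C\,T'^{-1/2},
\end{equation}
uniformly in $i$. Hence $\theta(p)=\lim_{t\to\infty}\theta(\gamma(t))$.

If $\gamma$ meets $I^+(y)$, then Lemma~\ref{lem:push}(a), applied to final parts of
the $\gamma_i$, gives $p\in\sI_y$. Suppose that it does not. Fix a causal curve
$c_0$ from $y$ to $x$, independently of $p$. Then $c_0$, followed by a causal curve
from $x$ to $\gamma(T)$ and then by $\gamma$, must be an unbroken null geodesic. By
(Z2), $\gamma$ has no future end point. So $\gamma$ is a final segment of the
unique maximal geodesic extending $c_0$, and this determines $\theta(p)$. We
conclude that $\sJ_x\setminus\sI_y$ lies on at most one line
$\{\theta=\theta_0\}$ of $\sI$.

Since $\sI_y$ is open and not empty, it meets some other line
$\ell=\{\theta=\theta_1\}$. Suppose that $\sI_y\subset\sJ_x$. Then
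$\ell\cap\sI_y=\ell\cap\sJ_x$ is non-empty, open and closed in $\ell$. So
$\ell\subset\sJ_x$, which contradicts the boundedness of $w$ on $\sJ_x$.
\end{proof}

\subsection{The exact order}
One might expect that, conversely, $x\succ y$ forces $x\in J^+(y)$. The correct
relation turns out to be weaker. We write $y\trianglelefteq x$ if every future
inextendible causal curve that meets $I^+(x)$ also meets $I^+(y)$. In words,
whoever eventually sees $x$ also sees $y$.

A causal curve \emph{escapes} if, for one of the far zones, it has a final segment
in $\D$ on which $t\to\infty$ and $\inf\tw>2$. We say that $M$ has \emph{no
horizons} if every future inextendible causal curve either escapes or enters the
chronological future of every point. A static star is an example.

\begin{Thm}\label{thm:order}
Let $M$ be asymptotically flat and assume {\rm(Q1)--(Q4)}.
\begin{itemize}
\item[(i)] If $y\trianglelefteq x$, then $\E_x\subset\E_y$.
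\item[(ii)] If $M$ has no horizons, then $\E_x\subset\E_y$ if and only if
$y\trianglelefteq x$. Moreover, $x\succ y$ if and only if $y\trianglelefteq x$
holds and $x\trianglelefteq y$ does not.
\item[(iii)] The relation $y\trianglelefteq x$ coincides with $x\in J^+(y)$ if and
only if every null geodesic is achronal. If some null geodesic is not achronal and
all points are visible, then there are spacelike separated points with $x\succ y$.
\end{itemize}
\end{Thm}

\begin{proof}
Let $t$ be one of the Cauchy temporal functions.

(i) Let $O$ be relatively compact with $\overline O\subset I^+(x)$. By compactness,
$\overline O\subset I^+(x')$ for some $x'\in I^+(x)$. We claim that
$J^+(x')\cap\{t=T\}\subset I^+(y)$ for all large $T$. Otherwise there are causal
curves from $x'$ which reach arbitrarily late times and avoid $I^+(y)$. A limit
curve is future inextendible, starts in $I^+(x)$ and avoids the open set $I^+(y)$.
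This contradicts $y\trianglelefteq x$. Now choose $T$ later than $\overline O$.
Then (Q4) gives $\A(O)\subset\E_y$.

(ii) Suppose that a future inextendible causal curve meets $I^+(x)$ but not
$I^+(y)$. Then it escapes. By \eqref{eq:monotone} and \eqref{eq:angle}, its
coordinates $(u,\theta)$ converge to a point $p\in\sI$. Clearly $p\notin\sI_y$,
while $p\in\sI_x$ by Lemma~\ref{lem:push}(a). For small $s>0$, the point
$p'=p-s\partial_u$ still lies in $\sI_x$. It does not lie in $\sJ_y$. Otherwise, as
in the preceding proof, it would be reached by curves from a compact subset of
$J^+(y)\cap\D$, and Lemma~\ref{lem:push}(b) would give $p\in\sI_y$.

So $\sI_x\not\subset\sJ_y$. By Proposition~\ref{prp:criterion},
$\E_x\not\subset\E_y$, and $\E_y'\cap\E_x$ is infinite dimensional and
non-commutative. Both claims follow from (i) and this statement, applied to the
pair $x,y$ in both orders.

(iii) Clearly $x\in J^+(y)$ implies $y\trianglelefteq x$. Suppose that all null
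geodesics are achronal and that $x\notin J^+(y)$. Choose a future inextendible
timelike curve starting in $I^+(x)\setminus J^+(y)$. If it avoids $I^+(y)$, then
$y\trianglelefteq x$ fails. Otherwise it contains a point $x''$ of
$J^+(y)\setminus I^+(y)$. A maximal null geodesic from $y$ through $x''$ then meets
$I^+(x)$ and, being achronal, never meets $I^+(y)$. Again $y\trianglelefteq x$
fails.

Now let $c$ be a null geodesic with $c(0)=y$ and $c(1)\in I^+(y)$. Choose
$x_0=c(s)$ with $s>0$ so small that $x_0\notin I^+(y)$, and let $T>t(c(1))$. Then
\[
J^+(x_0)\cap\{t=T\}\subset I^+(y).
\]
Indeed, a point of this set either lies on $c$ after $c(1)$, or is reached from $y$
by a causal curve that is not a null geodesic. By compactness and the closedness of
the causal relation, the inclusion persists when $x_0$ is replaced by any nearby
point. So $y\trianglelefteq x'$ for all $x'$ near $x_0$. Pick such points $x'$ and
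$x$, with $t(x')>t(y)$ and $x\in I^+(x')\cap I^-(x_0)$. Then $x\notin J^-(y)$.
Also $x\notin J^+(y)$, since $x_0\notin I^+(y)$. So $x$ and $y$ are spacelike
separated, although $y\trianglelefteq x$. If $x'$ is visible, then $x\succ x'$ by
Theorem~\ref{thm:main}. Together with $\E_{x'}\subset\E_y$, which holds by (i),
this gives $x\succ y$.
\end{proof}

Thus the order of the ETH approach reproduces the light cones only if no light ray
is ever overtaken. A single pair of conjugate points on a null geodesic destroys
this property \cite[Proposition~4.5.12]{HE}. On the Schwarzschild exterior, for
example, the circular photon orbits are not achronal, and so there are spacelike
separated points with $x\succ y$.

\section{Closed Causal Curves in the Semi-Classical Regime}\label{sec:ccc}

We return to the main result of \cite{Paganini}. Its proof reorders history
operators by treating spacelike separated points as unordered.
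Theorem~\ref{thm:order} shows that they need not be. The following elementary
argument avoids that step, needs none of (Q1)--(Q4), and applies to more curves.
Its geometric part is familiar from the study of imprisoned curves
\cite{Imprison}.

\begin{Prp}\label{prp:ccc}
Let $M$ be any spacetime, and let $\gamma:[0,\infty)\to M$ be a causal curve with
$\gamma(s_i)\to\gamma(0)$ for some sequence $s_i\to\infty$. Then
\[
\E_x=\E_y,\qquad H_x=H_y,\qquad\omega_x=\omega_y
\]
for all points $x,y$ of $\gamma$. In particular, the state at one point of $\gamma$
never arises from the state at another by the collapse belonging to an event. This
applies to every closed causal curve.
\end{Prp}

\begin{proof}
Fix $s$. Clearly $I^+(\gamma(s))\subset I^+(\gamma(0))$. If $q\in I^+(\gamma(0))$,
then $\gamma(s_i)\in I^-(q)$ for some $s_i>s$, and so $q\in I^+(\gamma(s))$. Hence
$I^+$ is constant along $\gamma$, and so is the algebra. The set
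$\{z: x\succ z\}$ and its ordering depend on $x$ only through $\E_x$. Therefore
$H_x=H_y$, and $\omega_x=\omega_y$ by \eqref{eq:state}. If $\omega_y$ arose from
$\omega_x$ by collapse onto $\pi_\xi$, then
$\omega_x(\pi_\xi)=\omega_y(\pi_\xi)=1$. But an event has at least two outcomes of
positive probability.
\end{proof}

Theorem~\ref{thm:main} supplies the other half of the picture, because it does not
assume global hyperbolicity. Let $g$ be the Minkowski metric outside a compact set
contained in the Minkowski future of a point $z$. Inside this set $g$ is arbitrary
and may contain a time machine. Let $y\notin J^+(z)$.

Use polar coordinates centred at $z$, and take $T_0$ later than the compact set.
Shift $u$ so that $\sI$ ends just before the light cone of $z$, close enough for
$y$ to be visible. For large $T_1$ the closure of $\D$ then misses $J^+(z)$. Causal
curves which end outside $J^+(z)$ are curves of Minkowski space, so every point is
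regular. Under (Q1)--(Q3) we obtain $x\succ y$ for every
$x\in J^+(y)\setminus\{y\}$, even if $x$ lies on a closed causal curve. An observer
heading for the time machine loses potentialities at every moment before entering
$J^+(z)$, and loses none while going round a loop.

\section{Conclusion}\label{sec:conclusion}

We have shown that the Principle of Diminishing Potentialities holds on
asymptotically flat spacetimes in the presence of a massless scalar mode. What it
requires is that radiation can escape to null infinity. Whether that radiation
leaves a tail is irrelevant. This proves the Causal Compatibility Conjecture in its
strong form for this class. The converse of the conjecture fails as soon as gravity
focuses light, and in the absence of horizons we have identified the order that the
algebras do encode. The theorem of \cite{Paganini} on closed causal curves holds
without any conjecture.

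Some questions remain open. Our massless mode is a scalar which is free in the far
zone, and we have not treated photons or gravitons. The exponent $7/8$ in (Z1) was
chosen for convenience and is not claimed to be optimal. We have not decided
whether a source of compact support can radiate without leaving a tail in $I^+(x)$,
a question raised in \cite{Paganini}; our proof shows that the principle does not
depend on the answer. Finally, diminishing potentialities make room for events but
do not by themselves produce them. Whether the center of the centralizer is
non-trivial depends on the state and has to be studied separately.

\end{document}
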